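\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HS}{\mathrm{HS}}

\title{The stochastic Cauchy problem with multiplicative cylindrical L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness of a mild solution for semilinear evolution equations driven by an arbitrary cylindrical L\'evy process, with an arbitrary strongly continuous semigroup and a diffusion coefficient which need not be Hilbert-Schmidt. The condition known for cylindrical Brownian motion suffices for every cylindrical L\'evy process, without moment assumptions, and it can be relaxed if the small jumps are less active. For $\alpha$-stable noise we obtain a necessary and sufficient condition, which exceeds the one for the linear equation by a logarithm. Between the two conditions, an equation with a Lipschitz coefficient can have no solution, and an equation with a bounded Lipschitz coefficient can have more than one.
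\end{abstract}

\section{Introduction}

For evolution equations driven by a cylindrical Brownian motion, the step from additive to multiplicative noise costs nothing: the integrability condition under which the stochastic convolution exists also makes the fixed point argument work; see Da Prato and Zabczyk \cite[Ch.~7]{DZ}. This work is about the same step for the cylindrical L\'evy processes of Applebaum and Riedle \cite{AR}. We study
\begin{equation}\label{SCP}
\ud X(t)=\big(AX(t)+F(X(t))\big)\ud t+G(X(t))\ud L(t),\qquad X(0)=x_0,
\end{equation}
where $L$ is a cylindrical L\'evy process in a Hilbert space $U$ and $A$ generates a strongly continuous semigroup $(T(t))_{t\ge0}$ on a Hilbert space $V$.

Two results describe what is known for a general noise. Kumar and Riedle \cite{KuR} solved the linear problem, in which $F=0$ and $G$ is a constant operator $B$: a solution exists if and only if $T(\cdot)B$ is stochastically integrable. Here $B$ may be the identity, so that only the smoothing of the semigroup keeps the solution in $V$, and the paths can then be unbounded; see \cite{Brz,KuR}. Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR} recently solved the nonlinear problem for Lipschitz coefficients $G$ with values in the Hilbert-Schmidt operators, after earlier work on the canonical stable process in \cite{BTR,KoR}. In that setting the noise is regularised by $G$ itself, and the construction rests on c\`adl\`ag paths and exit times. Neither result applies when the noise is multiplicative and remains cylindrical, as for the heat equation with a Nemytskii coefficient. Such equations have been treated under moment conditions, see Peszat and Zabczyk \cite{PZ}, or by means of the special structure of space-time white noise, see Saint Loubert Bi\'e \cite{SLB} and Berger, Chong and Lacoin \cite{BCL}.

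Our existence and uniqueness result, Theorem \ref{th.main}, covers this case. If the Lipschitz constant $k(t)$ of $x\mapsto T(t)G(x)$ in the Hilbert-Schmidt norm satisfies $\int_0^1k(t)^2\ud t<\infty$, then \eqref{SCP} is well posed for \emph{every} cylindrical L\'evy process and every semigroup. The theorem also admits kernels $k$ which are not square integrable, according to the small jumps of $L$. For $\alpha$-stable noise, with $k$ measured in the quasi-norm that belongs to the noise, its condition becomes
\begin{equation}\label{eq.log}
\int_0^1k(t)^\alpha\log(e/t)\ud t<\infty,
\end{equation}
whereas the linear equation requires only $\int_0^1k(t)^\alpha\ud t<\infty$.

The logarithm is not caused by the method. For every stable cylindrical process, every semigroup and every $B$, we show that \eqref{eq.log} is necessary and sufficient for the solvability of all equations with $G(x)=\sigma(x)B$ and Lipschitz continuous $\sigma$. Boundedness of $\sigma$ does not close the gap. For each $\alpha\in(0,2)$ we construct a diagonal system, of the type studied by Priola and Zabczyk \cite{PrZ}, for which the linear equation is solvable but the equation with $\sigma(x)=\|x\|\wedge1$ has a non-zero solution starting from zero. Thus, in contrast to the Gaussian case, the linear theory does not determine the nonlinear one. A logarithmic condition is known to govern the $L^\alpha$-integrability of the paths of stable processes, see Rosi\'nski and Woyczy\'nski \cite{RW} and Norvai\v{s}a and Samorodnitsky \cite{NS}, and this is the origin of \eqref{eq.log}. Logarithmic conditions on the L\'evy measure appear in \cite{BCL} for the heat equation with a linear coefficient.

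Since the solution need have neither moments nor bounded paths, we estimate stochastic convolutions in probability and in weighted $L^p$-norms with respect to time. For $p=2$ we regard the convolution as one stochastic integral in a space of functions, an idea taken from \cite{KuR} and van Neerven and Veraar \cite{NV}. For $p<2$ we truncate each jump at a level which depends on its age. The estimate leads to a Gronwall lemma in probability for equations with memory. It plays the role which Lowther's Gronwall inequality for c\`adl\`ag processes has in \cite{BCJR}.

Section \ref{se.prelim} fixes the notation and the stochastic integral. The convolution inequality and the Gronwall lemma are proved in Section \ref{se.ineq}, and they are applied to \eqref{SCP} in Section \ref{se.Cauchy}. Section \ref{se.prop} gives stochastic continuity and the Markov property. Section \ref{se.sharp} contains the necessity of \eqref{eq.log} and the example of non-uniqueness.

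\section{Preliminaries}\label{se.prelim}

All Hilbert spaces are real and separable. For notational convenience we work on the time interval $[0,1]$, and we put $M:=\sup_{t\le1}\|T(t)\|$. The letter $C$ denotes constants which may change from line to line, and $\asymp$ denotes equality up to such constants. The filtration $(\F_t)$ satisfies the usual conditions. A \emph{cylindrical L\'evy process} in $U$ is a family of continuous linear maps $L(t)\colon U\to L^0_P(\Omega;\R)$ such that $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$ is an $(\F_t)$-L\'evy process for all $u_1,\dots,u_n\in U$.

An operator $\Psi\in\mathcal L(U,H)$ is called \emph{regularising} if there is a L\'evy process $\Psi L$ in the Hilbert space $H$ with $\langle\Psi L(t),h\rangle=L(t)(\Psi^*h)$ for all $h\in H$. Hilbert-Schmidt operators are regularising; see \cite[Sec.~3]{BR}.

We label the jumps of $L$ by the classical device of a Hilbert-Schmidt embedding; compare \cite{PZ}. Let $(e_j)$ be an orthonormal basis of $U$ and define $\iota e_j=j^{-1}e_j$. Let $N$ be the jump measure of $\iota L$, let $\mu$ be its L\'evy measure on $Z:=U\setminus\{0\}$, and let $\tilde N$ be the compensated measure. For $u$ in the linear span of $(e_j)$ put $Ju(z):=\langle z,\iota^{-1}u\rangle$. The L\'evy-It\^o decomposition of $\iota L$ gives
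\[
L(t)u=ta(u)+W(t)u+\int_0^t\!\!\int_{|Ju|\le1}Ju\ud\tilde N+\int_0^t\!\!\int_{|Ju|>1}Ju\ud N ,
\]
where $a(u)\in\R$ and $W(\cdot)u$ is the Gaussian part. If $u\to0$ then $L(1)u\to0$ in probability, and so $E|W(1)u|^2+\int(Ju)^2\wedge1\ud\mu\to0$. Therefore $W$ extends to a cylindrical Brownian motion with a bounded covariance operator $Q$, the map $J$ extends to a continuous linear map from $U$ into $L^0_\mu(Z)$, and the decomposition holds for all $u\in U$. We choose $Ju(z)$ jointly measurable.

Let $\Psi$ be regularising and let $(h_j)$ be an orthonormal basis of $H$. The jump of $\Psi L$ at an atom $(s,z)$ of $N$ is $\Psi[z]:=\sum_jJ(\Psi^*h_j)(z)h_j$, where the series converges $\mu$-a.e. Let $b(\Psi)$ be the drift of $\Psi L$ for the truncation to the closed unit ball, and define
\[
m(\Psi):=\|b(\Psi)\|+\|\Psi Q^{1/2}\|_{\HS}^2+\int_Z\big(\|\Psi[z]\|^2\wedge1\big)\,\mu(\mathrm dz).
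\]
We set $m(\Psi)=\infty$ if $\Psi$ is not regularising. Replacing a truncation set $D\subseteq Z$ by $D'$ adds $\int\Psi[z](\1_{D'}-\1_D)\ud\mu$ to the drift. It follows that
\begin{equation}\label{eq.m}
m(\Psi_1+\Psi_2)\le C\big(m(\Psi_1)+m(\Psi_2)\big),\qquad m(R\Psi)\le C(1+\|R\|^2)\,m(\Psi)
\end{equation}
for every bounded operator $R$. By \cite[Sec.~3]{BR}, $m(\Psi)\to0$ as $\|\Psi\|_{\HS}\to0$. Together with \eqref{eq.m} this gives, for each $\eta>0$, a constant $C_\eta$ with
\begin{equation}\label{eq.mHS}
m(\Psi)\le\eta+C_\eta\|\Psi\|_{\HS}^2 .
\end{equation}
The constant does not depend on $H$, because $H$ embeds isometrically in $\ell^2$.

A strongly predictable $\mathcal L(U,H)$-valued process $\Psi$ is \emph{integrable} if $\int m(\Psi(s))\ud s<\infty$ a.s., and then
\begin{align*}
\int_0^t\Psi\ud L:={}&\int_0^tb(\Psi(s))\ud s+\int_0^t\Psi\ud W\\
&+\int_0^t\!\!\int_{\|\Psi(s)[z]\|\le1}\Psi(s)[z]\ud\tilde N+\int_0^t\!\!\int_{\|\Psi(s)[z]\|>1}\Psi(s)[z]\ud N .
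\end{align*}
By the rule for changing the truncation, the integral is linear and commutes with bounded operators. It vanishes on any event on which the integrand vanishes. The inequalities of Markov and Doob yield
\begin{equation}\label{eq.basic}
P\Big(\sup_{t\le1}\Big\|\int_0^t\Psi\ud L\Big\|>1\Big)\le C\,E\int_0^1m(\Psi(s))\ud s .
\end{equation}
By stopping and \eqref{eq.m}, the integrals of $\Psi_n$ tend to zero in probability whenever $\int m(\Psi_n(s))\ud s$ does. For step integrands the integral is the usual finite sum, so that it is consistent with the integrals in \cite{BR,KuR}. Stochastic convolutions are always taken in a predictable version, which exists by the measurable dependence of stochastic integrals on a parameter \cite{SY}.

\section{Stochastic Convolution Inequality}\label{se.ineq}

An \emph{orbit} is a family $\Gamma=(\Gamma_t)_{t\in(0,1]}$ in $\mathcal L(U,V)$ with $\Gamma_{t+s}=T(s)\Gamma_t$. The basic example is $\Gamma_t=T(t)B$, where $B$ may be unbounded as long as these products are bounded.

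Throughout this section we fix $p\in(0,2]$, a non-increasing integrable function $w\colon(0,1]\to[1,\infty)$, and a constant $\kappa\ge0$, with $\kappa=0$ if $p<1$. If $p<2$ we also fix a non-decreasing function $\vartheta\colon[0,\infty)\to[0,\infty)$ with $\vartheta(0+)=0$ and $\vartheta(r)=O(r^p)$ as $r\to\infty$, and we put
\[
m_t(\Psi):=\int_{t^{1/p}}^2m(c\Psi)\,\frac{\mathrm dc}{c^{p+1}},\qquad t\in(0,1].
\]
Note that for each $\eta>0$ we have $\vartheta(r)\le\eta+C_\eta r^p$. Constants may depend on all these data, on $M$ and on $L$.

\begin{defn}\label{de.size}
An orbit $\Gamma$ has \emph{size at most $r$} if for all $t\in(0,1]$
\begin{align*}
\|\Gamma_t\|_{\HS}^2&\le w(t)\,r^2&&\text{in the case }p=2,\\
m_t(\lambda\Gamma_t)&\le w(t)\,\vartheta(\lambda r)\quad\text{for all }\lambda>0&&\text{in the case }p<2.
\end{align*}
A pair $(f,\Gamma)$ of a predictable $V$-valued process and a predictable orbit-valued process is \emph{controlled} by a predictable process $\phi\ge0$ if $\|f(s)\|\le\kappa\phi(s)$ and $\Gamma(s)$ has size at most $\phi(s)$ for all $s$.
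\end{defn}

For such a pair and an interval $I\subseteq(0,1]$ we write
\[
\K_I(f,\Gamma)(t):=\int_0^t\1_I(t-s)T(t-s)f(s)\ud s+\int_0^t\1_I(t-s)\Gamma_{t-s}(s)\ud L(s).
\]
The following weights allow us to control this convolution at a prescribed time $\tau$.

\begin{lemma}\label{le.weight}
There are a non-decreasing function $\epsilon\colon(0,1]\to(0,\infty)$ with $\epsilon(0+)=0$ and functions $\rho_\tau\colon[0,1]\to[1,\infty]$, $\tau\in[0,1]$, with $\rho_0=1$ and $\sup_\tau\int_0^1\rho_\tau<\infty$, such that $\int_0^hw\le\epsilon(h)$ and
\begin{align}
\int_s^{(s+h)\wedge1}w(t-s)\rho_\tau(t)\ud t&\le\epsilon(h)\rho_\tau(s)&&\text{for all }s\in[0,1],\label{eq.w1}\\
w(\tau-s)&\le\epsilon(h)\rho_\tau(s)&&\text{if }0<\tau-s\le h.\label{eq.w2}
\end{align}
\end{lemma}
\begin{proof}
Put $\bar w(h):=\int_0^hw$. The function $\tilde w:=w\,\bar w^{-1/2}$ is integrable, and $w\le\bar w(h)^{1/2}\tilde w$ on $(0,h]$. The series $R:=\sum_{n\ge1}\tilde w^{*n}$ is integrable on $(0,1]$, since $\int_0^1e^{-\lambda t}\tilde w(t)\ud t<1$ for large $\lambda$. It satisfies $\tilde w\le R$ and $\tilde w*R\le R$. Hence $\rho_\tau(s):=1+R(\tau-s)\1_{\{s<\tau\}}$ and $\epsilon:=\bar w+\bar w^{1/2}$ have the required properties.
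\end{proof}

For real or $V$-valued functions $x$ define
\[
\|x\|_\tau:=\Big(\int_0^1\rho_\tau(t)\|x(t)\|^p\ud t\Big)^{1/(p\vee1)} .
\]
This functional is subadditive and homogeneous of degree $p\wedge1$.

\begin{thm}\label{th.young}
For each $\delta>0$ there is a constant $C_\delta$ with the following property. Let $\tau\in[0,1]$, $h\in(0,1]$ and $I\subseteq(0,h]$, and let $(f,\Gamma)$ be controlled by $\phi$ with $\|\phi\|_\tau<\infty$ a.s. Then $Y:=\K_I(f,\Gamma)$ is well defined at time $\tau$ and at almost every time, and for all $c>0$
\[
P\Big(\|Y\|_\tau+\|Y(\tau)\|^{p\wedge1}>C_\delta\sqrt{\epsilon(h)}\,c\Big)\le\delta+P\big(\|\phi\|_\tau>c\big).
\]
\end{thm}

We first record what the quantity $m_t$ controls.

\begin{lemma}\label{le.mt}
For $p<2$ and $t\in(0,1]$ we have
\[
m(\Psi)+\frac{m(t^{1/p}\Psi)}{t}+\int_Z\Big(\|\Psi[z]\|^2\wedge\|\Psi[z]\|^p\wedge\frac1t\Big)\mu(\mathrm dz)\le C\,m_t(\Psi).
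\]
\end{lemma}
\begin{proof}
For the first two terms, restrict the integral defining $m_t$ to $[1,2]$ and to $[t^{1/p},2t^{1/p}]$, and use \eqref{eq.m}. For the third, let $x>0$ and $c_0:=1\wedge(x^{-1}\vee t^{1/p})$. Then
\[
x^2\wedge x^p\wedge t^{-1}=(c_0^2x^2\wedge1)\,c_0^{-p}\le C\int_{c_0}^{2c_0}(c^2x^2\wedge1)\,\frac{\mathrm dc}{c^{p+1}} .
\]
Put $x=\|\Psi[z]\|$ and integrate with respect to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.young}]
By \eqref{eq.mHS} or Lemma \ref{le.mt}, $m(\Gamma_{t-s}(s))\le Cw(t-s)(1+\phi(s)^p)$. The right-hand side is a.s.\ integrable in $s$ for almost every $t$ by Fubini's theorem, and for $t=\tau$ by \eqref{eq.w2}. Thus $Y$ is defined as claimed.

By stopping when $\|\phi\1_{[0,t]}\|_\tau$ exceeds $c$, we can assume $\|\phi\|_\tau\le c$ a.s. The triple $(f,\Gamma,\phi)$ can be multiplied by any positive constant, and $\epsilon(h)^{1/(p\vee1)}\le C\sqrt{\epsilon(h)}$. It is therefore enough to assume
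\begin{equation}\label{eq.xi}
\epsilon(h)\int_0^1\rho_\tau(s)\phi(s)^p\ud s\le\xi\qquad\text{a.s.}
\end{equation}
and to show that $\|Y\|_\tau$ and $\|Y(\tau)\|$ tend to zero in probability as $\xi\to0$, uniformly in $\tau,h,I,f,\Gamma$ and $\phi$.

If $p\ge1$, the $p$-th power of the norm of the Bochner integral in $Y(t)$ is at most $C\int_0^t\1_{\{t-s\le h\}}w(t-s)\phi(s)^p\ud s$. By \eqref{eq.w1} and \eqref{eq.w2} it contributes at most $C\xi^{1/p}$ to both quantities. So let $f=0$ and write $K(t,s):=\1_I(t-s)\Gamma_{t-s}(s)$, with $K(t,s)=0$ for $s\ge t$. From \eqref{eq.w2} and from \eqref{eq.mHS} or Lemma \ref{le.mt} we obtain $\int m(K(\tau,s))\ud s\le\eta+C_\eta\xi$ for every $\eta>0$. This settles $Y(\tau)$, and it remains to treat $\|Y\|_\tau$.

\emph{The case $p=2$.} Let $H:=L^2(\rho_\tau(t)\ud t;V)$ and define $\hat K(s)\colon U\to H$ by $\hat K(s)u:=K(\cdot,s)u$. By \eqref{eq.w1}, $\|\hat K(s)\|_{\HS}^2\le\epsilon(h)\rho_\tau(s)\phi(s)^2$. Hence $\int m(\hat K(s))\ud s\le\eta+C_\eta\xi$, and it suffices to show that $Y=\int_0^1\hat K\ud L$ in $H$.

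Let $P_n$ be the conditional expectation for the measure $\rho_\tau(t)\ud t$ and the $n$-th dyadic partition, and let $K^n(t,s)$ be the kernel of $P_n\hat K(s)$. Averaging over an interval is a bounded operator from $H$ to $V$, so that
\[
\Big(P_n\int_0^1\hat K\ud L\Big)(t)=\int_0^1K^n(t,s)\ud L(s).
\]
The left-hand side converges to $\int_0^1\hat K\ud L$ in $H$. Moreover, dominated convergence gives $E\iint\rho_\tau(t)\|K^n(t,s)-K(t,s)\|_{\HS}^2\ud s\ud t\to0$. By \eqref{eq.mHS}, along a subsequence the right-hand side converges to $Y(t)$ in probability for almost every $t$. This proves the identity.

\emph{The case $p<2$.} By \eqref{eq.xi} there is a deterministic $\zeta$, tending to zero with $\xi$, such that $\epsilon(h)\int\rho_\tau\vartheta(\phi)\ud s\le\zeta$. By \eqref{eq.w1},
\begin{equation}\label{eq.a}
a(t):=\int_0^t\1_{\{t-s\le h\}}w(t-s)\vartheta(\phi(s))\ud s
\quad\text{satisfies}\quad\int_0^1\rho_\tau(t)a(t)\ud t\le\zeta .
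\end{equation}
We first exclude the jumps which exceed $v^{-1/p}$ at age $v$. Put
\[
g(s,z):=\int_0^h\big(u^{2/p}\|\Gamma_u(s)[z]\|^2\wedge1\big)\frac{\mathrm du}{u}.
\]
Lemma \ref{le.mt} gives $\int g(s,z)\,\mu(\mathrm dz)\le C\epsilon(h)\vartheta(\phi(s))$, and so $E\int g\ud N\le C\zeta$. Fix $v\le h$. For almost all $z$ and $u\in[v/2,v]$ we have $\|\Gamma_v(s)[z]\|\le M\|\Gamma_u(s)[z]\|$. Consequently, outside a $\mu$-null set,
\[
\|\Gamma_v(s)[z]\|>v^{-1/p}\quad\text{implies}\quad g(s,z)\ge c_1:=2^{-2/p}M^{-2}\log2 .
\]
The event $\Omega_0:=\{\int g\ud N<c_1\}$ has probability at least $1-C\zeta$. For each $t$, almost surely on $\Omega_0$, no atom of $N$ satisfies $\|K(t,s)[z]\|>\Lambda$, where $\Lambda:=(t-s)^{-1/p}$.

Abbreviate $K=K(t,s)$. On $\Omega_0$ we can thus write $Y(t)=Y_1(t)+Y_2(t)+Y_3(t)$ with
\[
Y_2(t):=\int_0^tK\ud W+\int_0^t\!\!\int_{\|K[z]\|\le1}K[z]\ud\tilde N
\]
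and
\begin{align*}
Y_1(t)&:=\int_0^tb(K)\ud s,&Y_3(t)&:=\int_0^t\!\!\int_{1<\|K[z]\|\le\Lambda}K[z]\ud N&&\text{if }p\le1,\\
Y_1(t)&:=\int_0^t\Lambda\,b(K/\Lambda)\ud s,&Y_3(t)&:=\int_0^t\!\!\int_{1<\|K[z]\|\le\Lambda}K[z]\ud\tilde N&&\text{if }p>1.
\end{align*}
Lemma \ref{le.mt} yields $E\|Y_2(t)\|^2\le CEa(t)$ and
\[
E\|Y_3(t)\|^p\le C\,E\int_0^t\!\!\int_{1<\|K[z]\|\le\Lambda}\|K[z]\|^p\,\mu(\mathrm dz)\ud s\le CEa(t).
\]
Here we used the subadditivity of $x^p$ if $p\le1$, and the Burkholder-Davis-Gundy inequality with the subadditivity of $x^{p/2}$ if $p>1$.

If $p\le1$ then $\|Y_1(t)\|\le Ca(t)$. If $p>1$ then Lemma \ref{le.mt} gives, with $u=t-s\le h$,
\[
\|\Lambda\,b(K/\Lambda)\|\le Cu^{1-1/p}w(u)\vartheta(\phi(s)).
\]
As $w$ is non-increasing, $uw(u)\le\epsilon(h)$. H\"older's inequality now shows
\[
\|Y_1(t)\|^p\le Ca(t)\Big(\epsilon(h)\int_0^1\vartheta(\phi(s))\ud s\Big)^{p-1}\le C\zeta^{p-1}a(t).
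\]
By \eqref{eq.a} and H\"older's inequality for the finite measure $\rho_\tau(t)\ud t$, each of $\|Y_1\|_\tau$, $\|Y_2\|_\tau$ and $\|Y_3\|_\tau$ tends to zero in probability as $\zeta\to0$, uniformly in the data.
\end{proof}

Theorem \ref{th.young} is not a contraction estimate, since it allows an exceptional event. The next lemma shows that it can serve as one.

\begin{lemma}\label{le.gronwall}
For each $\delta>0$ there is a constant $D_\delta$ with the following property. Let $\tau\in[0,1]$ and $I\subseteq(0,1]$, and let $(f,\Gamma)$ be controlled by $\phi$ with $\|\phi\|_\tau<\infty$ a.s. If $\psi$ is a measurable process with
\[
\phi\le\psi+\|\K_I(f,\Gamma)\|\qquad\mathrm dt\otimes P\text{-a.e.},
\]
then $P(\|\phi\|_\tau>D_\delta c)\le\delta+P(\|\psi\|_\tau>c)$ for all $c>0$.
\end{lemma}
\begin{proof}
Choose $h$ with $2C_{\delta/4}\sqrt{\epsilon(h)}<1$ and an integer $n\ge2/h$. Starting from $\sigma_0:=0$ and $c_0:=c$, define recursively
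\begin{align*}
\sigma_{j+1}&:=\inf\big\{t\ge\sigma_j:\ \|\phi\1_{(\sigma_j,t]}\|_\tau\ge2c_j\big\}\wedge1,\\
Y_{j+1}&:=\K_I\big(\1_{(\sigma_j,\sigma_{j+1}]}(f,\Gamma)\big),\qquad c_{j+1}:=c_j+\|Y_{j+1}\|_\tau .
\end{align*}
The norm $\|Y_{j+1}\|_\tau$ is taken over all of $[0,1]$. It is nevertheless $\F_{\sigma_{j+1}}$-measurable, because $Y_{j+1}(t)$ is so for every $t$ at which it is defined. Hence the $\sigma_j$ are stopping times. By continuity, $\|\phi\1_{(\sigma_j,\sigma_{j+1}]}\|_\tau\le2c_j$, with equality if $\sigma_{j+1}<1$.

Define $Y'_{j+1}$ in the same way as $Y_{j+1}$, with $I\cap(0,h]$ in place of $I$. We apply Theorem \ref{th.young} after multiplying the integrands by the $\F_{\sigma_j}$-measurable factor $(2c_j)^{-1/(p\wedge1)}$. With $D:=2C_{\delta/(2n)}\sqrt{\epsilon(1)}$ we obtain
\begin{equation}\label{eq.two}
P\big(\|Y'_{j+1}\|_\tau\ge c_j\big)\le\frac\delta4,\qquad
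P\big(\|Y_{j+1}\|_\tau>Dc_j\big)\le\frac\delta{2n}.
\end{equation}

Let $\Omega_1:=\{\|\psi\|_\tau\le c\}$. If $\sigma_{j+1}<1$ and $\sigma_{j+1}-\sigma_j\le h$, then $\K_I(f,\Gamma)=Y_1+\dots+Y_j+Y'_{j+1}$ on $(\sigma_j,\sigma_{j+1}]$. On $\Omega_1$ the hypothesis then gives $2c_j\le c_j+\|Y'_{j+1}\|_\tau$. At most $1/h\le n/2$ of the increments $\sigma_{j+1}-\sigma_j$ exceed $h$. Thus, on $\Omega_1\cap\{\sigma_n<1\}$, at least $n/2$ of the events $\{\|Y'_{j+1}\|_\tau\ge c_j\}$, $j<n$, occur. By \eqref{eq.two} and Markov's inequality, $P(\Omega_1\cap\{\sigma_n<1\})\le\delta/2$.

On $\Omega_1\cap\{\sigma_n=1\}$ we have $\|\phi\|_\tau\le c+\sum_{j\le n}\|Y_j\|_\tau=c_n$. By \eqref{eq.two}, $c_n\le(1+D)^nc$ outside an event of probability $\delta/2$. So $D_\delta:=(1+D)^n$ has the required property.
\end{proof}

\section{Cauchy Problem}\label{se.Cauchy}

Let $F\colon V\to V$ be Lipschitz continuous and let $x_0$ be an $\F_0$-measurable random variable in $V$. The diffusion coefficient enters only through the products $G_t(x)=T(t)G(x)$. We therefore regard $G(x)$ as an orbit $(G_t(x))_{t\in(0,1]}$, and we assume that $x\mapsto G_t(x)u$ is measurable.

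\begin{defn}
A predictable $V$-valued process $X$ is a \emph{mild solution} of \eqref{SCP} if for every $t\in[0,1]$ the integrals below exist and, almost surely,
\[
X(t)=T(t)x_0+\int_0^tT(t-s)F(X(s))\ud s+\int_0^tG_{t-s}(X(s))\ud L(s).
\]
\end{defn}

\begin{thm}\label{th.main}
Let $L$ be an arbitrary cylindrical L\'evy process and $p\in(0,2]$. Assume that, for some $w$ and $\vartheta$ as in Section \ref{se.ineq}, the orbit $G(0)$ has size at most $1$ and $G(x)-G(y)$ has size at most $\|x-y\|$ for all $x,y\in V$. If $p<1$, assume that $F$ is constant. Then \eqref{SCP} has a mild solution with almost all paths in $L^p([0,1];V)$, and any two such solutions are modifications of each other.
\end{thm}

\begin{example}\label{ex.L2}
Suppose that
\begin{equation}\label{eq.HSlip}
\|G_t(0)\|_{\HS}\le k(t),\qquad\|G_t(x)-G_t(y)\|_{\HS}\le k(t)\|x-y\|
\end{equation}
with $\int_0^1k(t)^2\ud t<\infty$. By the semigroup property we can replace $k(t)$ by the non-increasing function $M\inf_{u\le t}k(u)$. Theorem \ref{th.main} then applies with $p=2$ and $w=1+k^2$, whatever $L$ is.

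No weaker condition on $k$ can serve for all noises, since $\int_0^1\|T(t)B\|^2_{\HS}\ud t<\infty$ is necessary for the linear equation driven by a standard cylindrical Brownian motion. A Lipschitz coefficient with Hilbert-Schmidt values, as in \cite{BCJR}, corresponds to a bounded $k$. The solution in \cite{BCJR} has c\`adl\`ag paths, which in our setting can fail already for constant $G$; see \cite{Brz,KuR}.
\end{example}

\begin{example}\label{ex.index}
Suppose that $m(\Psi)\le C(\|\Psi\|_{\HS}^q+\|\Psi\|_{\HS}^\beta)$ for some $0<q\le\beta<2$. Here $q$ accounts for the large jumps and $\beta$ for the small ones. Let \eqref{eq.HSlip} hold with $k(t)=Ct^{-\gamma}$ and $0<\gamma<1/\beta$. For any $p<2$ with $\beta<p<1/\gamma$, integration in $c$ shows that Theorem \ref{th.main} applies with $\vartheta(r)=r^q+r^\beta$ and $w(t)=Ct^{q(1/p-\gamma)-1}$.
\end{example}

\begin{example}\label{ex.stable}
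Call $L$ \emph{$\alpha$-stable}, $\alpha\in(0,2)$, if every process $L(\cdot)u$ is strictly $\alpha$-stable, and symmetric in the case $\alpha=1$. Then $r\Psi L(1)$ has the law of $\Psi L(r^\alpha)$, so that $m(r\Psi)=r^\alpha m(\Psi)$ for $r>0$. With $p=\alpha$ we obtain
\[
m_t(\lambda\Psi)=\lambda^\alpha m(\Psi)\log(2t^{-1/\alpha}).
\]
Suppose that \eqref{eq.HSlip} holds with $m(\cdot)^{1/\alpha}$ in place of the Hilbert-Schmidt norm, and that $k$ satisfies \eqref{eq.log}. By \eqref{eq.m} we can again assume that $k$ is non-increasing. Theorem \ref{th.main} applies with $p=\alpha$, $\vartheta(r)=r^\alpha$ and $w(t)=1+Ck(t)^\alpha\log(e/t)$.

For the canonical process, given by $E\exp(iL(t)u)=\exp(-t\|u\|^\alpha)$, one has $m(\Psi)\asymp\|\Psi\|^\alpha_{\HS}$; see \cite[Sec.~3]{BR}. For the series
\begin{equation}\label{eq.series}
L(t)u=\sum_{j}\sigma_j\langle u,e_j\rangle\ell_j(t)
\end{equation}
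with independent, identically distributed symmetric $\alpha$-stable processes $\ell_j$, the quantity $m(\Psi)$ is a constant multiple of $\sum_j\|\sigma_j\Psi e_j\|^\alpha$.
\end{example}

\begin{example}
Let $A$ be the Dirichlet Laplacian on $U=V=L^2(\mathcal O)$ for a bounded smooth domain $\mathcal O\subseteq\R^d$, with heat kernel $p_t$. Let $F=0$, and let $G(x)$ be the multiplication by $\sigma(x(\cdot))$ for a Lipschitz function $\sigma\colon\R\to\R$. Then
\[
\|G_t(x)-G_t(y)\|_{\HS}^2=\int_{\mathcal O}p_{2t}(\xi,\xi)\,|\sigma(x(\xi))-\sigma(y(\xi))|^2\ud\xi\le Ct^{-d/2}\|x-y\|^2 .
\]
For $d=1$ the equation is thus well posed for every cylindrical L\'evy process. For the canonical $\alpha$-stable process it is well posed in any dimension with $\alpha d<4$. If $\alpha d\ge4$, it has no solution even for $\sigma=1$, because $\|T(t)\|_{\HS}\asymp t^{-d/4}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{th.main}]
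Let $\kappa$ be the Lipschitz constant of $F$. For predictable processes $X$ and $X'$, the pair
\[
\Delta(X,X'):=\big(F(X)-F(X'),\,G(X)-G(X')\big)
\]
is controlled by $\|X-X'\|$. With
\[
X^0(t):=T(t)x_0+\int_0^tT(s)F(0)\ud s+\K_{(0,1]}(0,G(0))(t),
\]
the equation reads $X=X^0+\K_{(0,1]}\Delta(X,0)$. We call a family of processes \emph{bounded} if their norms $\|\cdot\|_\tau$ are bounded in probability, uniformly over the family and over $\tau$. By Theorem \ref{th.young}, $X^0$ is defined at every time and is bounded.

\emph{Uniqueness.} Two solutions with paths in $L^p$ satisfy $X-X'=\K_{(0,1]}\Delta(X,X')$. Lemma \ref{le.gronwall} with $\tau=0$ and $\psi=0$ gives $P(\|X-X'\|_0>D_\delta c)\le\delta$ for all $c,\delta>0$. Hence $X=X'$ almost everywhere, and the equation yields $X(t)=X'(t)$ a.s.\ for every $t$.

\emph{Existence.} We use Tonelli's method of delayed approximations and consider
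\begin{equation}\label{eq.tonelli}
X^n=X^0+\K_{(1/n,1]}\Delta(X^n,0).
\end{equation}
The right-hand side at time $t$ depends only on $X^n$ before time $t-1/n$. So the iteration of \eqref{eq.tonelli}, started from $X^0$, is stationary after $n$ steps. By Theorem \ref{th.young}, each iterate is bounded and is defined at every time. Lemma \ref{le.gronwall} with $\psi=\|X^0\|$ shows that the whole family $(X^n)$ is bounded.

For $n<n'$ we have
\[
X^{n'}-X^n=\K_{(1/n',1/n]}\Delta(X^{n'},0)+\K_{(1/n,1]}\Delta(X^{n'},X^n).
\]
By Theorem \ref{th.young} with $h=1/n$, the norm $\|\cdot\|_\tau$ of the first term tends to zero in probability as $n\to\infty$, uniformly in $n'$ and $\tau$. Lemma \ref{le.gronwall} gives the same for $\|X^{n'}-X^n\|_\tau$. A subsequence of $(X^n)$ therefore converges $\mathrm dt\otimes P$-a.e.\ to a predictable process $\tilde X$. By Fatou's lemma, $\tilde X$ is bounded and $\|\tilde X-X^n\|_0\to0$ in probability.

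By Theorem \ref{th.young}, the process $X:=X^0+\K_{(0,1]}\Delta(\tilde X,0)$ is defined at every time, and
\[
X-X^n=\K_{(0,1/n]}\Delta(\tilde X,0)+\K_{(1/n,1]}\Delta(\tilde X,X^n)
\]
tends to zero in probability with respect to $\|\cdot\|_0$. Consequently $X=\tilde X$ almost everywhere, and $X$ is a mild solution. We note for later use that $X$ is bounded in the above sense.
\end{proof}

\section{Properties of the solution}\label{se.prop}

The stochastic continuity and the Markov property, proved in \cite{KuR} for the linear equation, persist. We write $X^x$ for the solution with the initial value $x\in V$.

\begin{thm}
Under the assumptions of Theorem \ref{th.main} we have:
\begin{enumerate}[{\rm(a)}]
\item the solution is stochastically continuous;
\item for each $\delta>0$ there is a constant $D$ such that, for all $x,y\in V$ and $t\in[0,1]$,
\[
P\big(\|X^x(t)-X^y(t)\|>D\|x-y\|\big)\le\delta;
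\]
\item the solution is a Markov process, and its transition operators $P_tg(x)=E[g(X^x(t))]$ map $C_b(V)$ into itself.
\end{enumerate}
\end{thm}
\begin{proof}
(a): it suffices to treat $\K_{(0,1]}(f,\Gamma)$ for a pair with a bounded control. By the estimate for $Y(\tau)$ in Theorem \ref{th.young}, this process is the limit in probability of $\K_{(h,1]}(f,\Gamma)$ as $h\to0$, uniformly in time. For $|t-t_0|<h/4$ we have
\[
\K_{(h,1]}(f,\Gamma)(t)=T(t-t_0+h/2)\,S\big((t-h)^+\big),
\]
where $S(r):=\int_0^rT(t_0-h/2-s)f(s)\ud s+\int_0^r\Gamma_{t_0-h/2-s}(s)\ud L(s)$. The process $S$ is stochastically continuous, and hence $\K_{(h,1]}(f,\Gamma)$ is stochastically continuous at $t_0$.

(b): solutions with initial values $x_0$ and $x_0'$ satisfy
\[
X-X'=T(\cdot)(x_0-x_0')+\K_{(0,1]}\Delta(X,X').
\]
Apply Lemma \ref{le.gronwall} with $\tau=t$, and then the estimate for $Y(\tau)$ in Theorem \ref{th.young}. For random initial values the same argument shows that $x_0\mapsto X(t)$ is continuous in probability.

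(c): by (b), $P_t$ preserves $C_b(V)$. Since the integral commutes with the semigroup, $X(t_0+\cdot)$ solves the equation with the initial value $X(t_0)$ and the noise $L(t_0+\cdot)-L(t_0)$. For a deterministic initial value $x$, the construction above gives a solution of this shifted equation which is a function of the shifted noise. It is therefore independent of $\F_{t_0}$ and has the law of $X^x$. For an $\F_{t_0}$-measurable initial value with finitely many values, the solution is obtained by pasting. Approximating $X(t_0)$ by such values and using uniqueness and the continuity from (b), we obtain $E[g(X(t_0+t))\,|\,\F_{t_0}]=P_tg(X(t_0))$ for $g\in C_b(V)$.
\end{proof}

\section{Sharpness for stable noise}\label{se.sharp}

Let $L$ be $\alpha$-stable in the sense of Example \ref{ex.stable}, let $B\in\mathcal L(U,V)$, and put $k(t):=m(T(t)B)^{1/\alpha}$. We consider
\begin{equation}\label{eq.sigma}
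\ud X(t)=AX(t)\ud t+\sigma(X(t))B\ud L(t),\qquad X(0)=x_0\in V,
\end{equation}
for $\sigma\colon V\to\R$. For $\sigma=1$ there is a mild solution if and only if $\int_0^1k(t)^\alpha\ud t<\infty$.

\begin{thm}\label{th.iff}
The following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $\int_0^1k(t)^\alpha\log(e/t)\ud t<\infty$;
\item for every Lipschitz continuous $\sigma$ and every $x_0$, equation \eqref{eq.sigma} has a mild solution, which is unique among all mild solutions up to modification;
\item for $\sigma(x)=1+\|x\|$ and some $x_0$, equation \eqref{eq.sigma} has a mild solution on some interval $[0,t_0]$ with $t_0>0$;
\item for $\sigma=1$ and $x_0=0$, there is a mild solution with almost all paths in $L^\alpha([0,1];V)$.
\end{enumerate}
\end{thm}

The equivalence of (a) and (d) is a vector-valued counterpart of the results in \cite{NS,RW}. The difficulty in (c) is that a jump changes the later values of $\sigma(X)$, and so might be cancelled by the jumps which follow it.

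\begin{example}
Let $L$ be the canonical $\alpha$-stable process, $U=V$ and $B=\mathrm{Id}$. The linear equation is solvable if and only if $\int_0^1\|T(t)\|_{\HS}^\alpha\ud t<\infty$; see \cite{Rie}. By Theorem \ref{th.iff} and Example \ref{ex.stable}, equation \eqref{SCP} with $F=0$ is solvable for all Lipschitz continuous $G\colon V\to\mathcal L(V)$ if and only if
\[
\int_0^1\|T(t)\|_{\HS}^\alpha\log(e/t)\ud t<\infty .
\]
Next let $L$ be given by \eqref{eq.series}, let $B=\mathrm{Id}$, and let $T(t)e_j=e^{-\lambda_jt}e_j$ with $\lambda_j\ge2$. The linear condition is $\sum_j|\sigma_j|^\alpha/\lambda_j<\infty$, as in \cite{PrZ}. Condition (a) is $\sum_j|\sigma_j|^\alpha(\log\lambda_j)/\lambda_j<\infty$.
\end{example}

\begin{proof}[Proof of Theorem \ref{th.iff}]
By \eqref{eq.m}, $k(t)\le Ck(u)$ for $u\le t$. If $k=0$ all statements hold, so we can assume that $k$ is bounded away from zero on some interval $(0,t_1]$. For any mild solution on $[0,t_0]$, the existence of the stochastic integral at all times then implies
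\begin{equation}\label{eq.Lalpha}
\int_0^{t_0}|\sigma(X(s))|^\alpha\ud s<\infty\qquad\text{a.s.}
\end{equation}

Assume (a). Example \ref{ex.stable} gives existence, and uniqueness among solutions with paths in $L^\alpha$. By \eqref{eq.Lalpha} and Theorem \ref{th.young}, every mild solution has such paths. This proves (b) and (d). Clearly (b) implies (c).

Now assume (c), or (d) with $t_0=1$, and suppose that (a) fails. In both cases $\phi:=\sigma(X)\ge1$, and $\phi$ and
\[
Y(t):=\int_0^t\phi(s)T(t-s)B\ud L(s)
\]
have paths in $L^\alpha$ on $[0,t_0]$. In case (c) this follows from \eqref{eq.Lalpha}.

Put $\nu(t):=\mu(\|(T(t)B)[z]\|>1)$. By scaling, $\mu(\|(T(t)B)[z]\|^\alpha>y)=\nu(t)/y$. Moreover $\nu\asymp k^\alpha$. Indeed, $Q=0$, and the drift vanishes if $\alpha=1$. If $\alpha\ne1$, the identity
\[
(2^\alpha-2)\,b(\Psi)=-2\int_{1/2<\|\Psi[z]\|\le1}\Psi[z]\,\mu(\mathrm dz)
\]
bounds the drift by the L\'evy measure. Since $Y(t_0)$ exists and $\phi\ge1$, the function $\nu$ is integrable. Hence $a(t):=\int_0^t\nu(t-s)\phi(s)^\alpha\ud s$ satisfies $\int_0^{t_0}a(t)\ud t<\infty$ a.s.

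\emph{Step 1: the mass carried by single jumps.} For $t\le t_0$ and $y\ge y_0:=1+\int_0^1\nu$ let
\[
D(t,y):=\big\{(s,z):\ s>0,\ 0<t-s<y^{-2},\ \|(T(t-s)B)[z]\|^\alpha>y\big\}.
\]
Its measure under $\mathrm ds\otimes\mu$ is $|D(t,y)|=y^{-1}\int_0^{t\wedge y^{-2}}\nu\le1$. Define
\[
S_n:=\int_0^{t_0}\!\!\int_{y_0}^n\1_{\{N(D(t,y))\ge1\}}\ud y\ud t,\qquad
\Sigma_n:=\int_0^{t_0}\!\!\int_{y_0}^n|D(t,y)|\ud y\ud t .
\]
Then $ES_n\ge\Sigma_n/2$. As (a) fails,
\[
\lim_{n\to\infty}\Sigma_n\ge\frac{t_0}2\int_0^{t_0/2}\nu(u)\log^+\!\big(u^{-1/2}/y_0\big)\ud u=\infty .
\]
The covariance of $\1_{\{N(D)\ge1\}}$ and $\1_{\{N(D')\ge1\}}$ is at most $|D\cap D'|$. For fixed $(s,z)$ we have $\iint\1_{D(t,y)}(s,z)\ud y\ud t\le\int_0^1u^{-1/2}\ud u=2$. Thus $\operatorname{Var}S_n\le2\Sigma_n$, and so
\begin{equation}\label{eq.Sn}
P(S_n\ge\Sigma_n/4)\to1 .
\end{equation}

\emph{Step 2: these jumps are rarely cancelled.} For $\eta>0$ let
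\[
\mathcal E(t,y):=\big\{N(D(t,y))\ge1,\ 3^\alpha\|Y(t)\|^\alpha\le y,\ a(t)<\eta y\big\}.
\]
We claim that $P(\mathcal E(t,y))\le C\eta\,|D(t,y)|$. Let $S(r)$, $r\le t$, be the integral $\int_0^r\phi(s)T(t-s)B\ud L(s)$, stopped when $\int_0^r\nu(t-s)\phi(s)^\alpha\ud s$ reaches $\eta y$. Let $\varsigma$ be the time of the first atom of $N$ in $D(t,y)$, and put $\lambda:=y^{1/\alpha}/3$. On $\mathcal E(t,y)$ we have $\|S(t)\|=\|Y(t)\|\le\lambda$, while the jump of $S$ at $\varsigma$ has norm greater than $3\lambda$. So either $\|S(\varsigma-)\|>\lambda$ or $\|S(t)-S(\varsigma)\|>\lambda$.

By \eqref{eq.basic}, $P(\sup_r\|S(r)\|>\lambda)\le C\eta$. As $D(t,y)$ is deterministic, the compensation formula bounds the probability of the first alternative by
\[
E\int_{D(t,y)}\1_{\{\|S(s-)\|>\lambda\}}\ud N\le C\eta\,|D(t,y)| .
\]
Applying \eqref{eq.basic} to the integrand restricted to $(\varsigma,t]$ bounds the probability of the second alternative by $C\eta\,P(\varsigma<t)\le C\eta\,|D(t,y)|$. This proves the claim.

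\emph{Step 3: conclusion.} By the definition of $\mathcal E(t,y)$,
\[
S_n\le3^\alpha\int_0^{t_0}\|Y(t)\|^\alpha\ud t+\frac1\eta\int_0^{t_0}a(t)\ud t+R_n,\qquad
R_n:=\int_0^{t_0}\!\!\int_{y_0}^n\1_{\mathcal E(t,y)}\ud y\ud t .
\]
By Step 2, $ER_n\le C\eta\Sigma_n$. Choose $\eta$ so small that $P(R_n>\Sigma_n/8)\le1/2$ for all $n$. By \eqref{eq.Sn}, the sum of the first two terms is at least $\Sigma_n/8$ with probability at least $1/2-o(1)$. This is impossible, since that sum is a.s.\ finite and does not depend on $n$.
\end{proof}

The failure in Theorem \ref{th.iff} could be attributed to the growth of $\sigma$. The last result shows that a bounded coefficient, for which the stochastic integral always exists, can lose uniqueness instead.

\begin{thm}\label{th.nonunique}
Let $\alpha\in(0,2)$ and $\beta>1$. There are a diagonal contraction semigroup on $U=V=\ell^2$ and a symmetric $\alpha$-stable process of the form \eqref{eq.series} such that, for $B=\mathrm{Id}$,
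\[
k(t)^\alpha\asymp t^{-1}\big(\log(e/t)\big)^{-\beta},
\]
and such that the following holds for the equation
\begin{equation}\label{eq.bounded}
\ud X(t)=AX(t)\ud t+\big(\|X(t)\|\wedge1\big)\ud L(t),\qquad X(0)=0 .
\end{equation}
If $\beta>2$, then $X=0$ is the only mild solution. If $\beta<2$, then on a suitable filtered probability space there is also a mild solution which is not a modification of $0$. In particular, pathwise uniqueness and uniqueness in law both fail.
\end{thm}

The linear equation is solvable for every $\beta>1$. We do not decide whether \eqref{eq.bounded} has a non-zero solution in the borderline case $\beta=2$.

\begin{proof}
Put $\gamma_i:=2^ii^{-\beta}$ for $i\in\N$. Choose $\theta_i\in(0,\exp(-2^i)]$ and then $d_i\in\N$ such that
\begin{equation}\label{eq.param}
\gamma_i\theta_i^{2-\alpha}\le2^{-i}\exp(-2^{i+1}),\qquad
\gamma_i^2\theta_i^{-2\alpha}\le2^{-i}d_i,\qquad
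d_i(\gamma_i/d_i)^{2/(2-\alpha)}\le2^{-i}.
\end{equation}
Divide $\N$ into blocks $\mathcal J_i$ with $d_i$ elements. For $j\in\mathcal J_i$ set $\lambda_j:=2^i$ and $\sigma_j:=(\gamma_i/d_i)^{1/\alpha}$, and let $T(t)e_j:=e^{-\lambda_jt}e_j$. Normalise $\ell_j$ so that its jumps of modulus greater than $r$ have rate $r^{-\alpha}$. By H\"older's inequality and the last condition in \eqref{eq.param}, $\sum_j|\sigma_j\langle u,e_j\rangle|^\alpha\le C\|u\|^\alpha$. So \eqref{eq.series} defines a cylindrical L\'evy process, and
\[
k(t)^\alpha=C\sum_i\gamma_i\exp(-\alpha2^it)\asymp t^{-1}\big(\log(e/t)\big)^{-\beta}.
\]
The case $\beta>2$ follows from Theorem \ref{th.iff}. From now on let $\beta<2$.

Let $X^n$ be the c\`adl\`ag solution, starting from zero, of the finite system with Lipschitz coefficients
\[
\ud X^n_j=-\lambda_jX^n_j\ud t+\phi^n\sigma_j\ud\ell_j,\qquad
\phi^n(t):=\big(\|X^n(t-)\|\wedge1\big)\vee e^{-n},
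\]
for $j\in\mathcal J_1\cup\dots\cup\mathcal J_{6n}$. All other coordinates of $X^n$ are zero. We show that $X^n$ stays away from zero as $n\to\infty$, and then pass to the limit. An \emph{$i$-jump} is a jump of $\sigma_j\ell_j$ for some $j\in\mathcal J_i$, and its \emph{size} is its modulus. The $i$-jumps of size greater than $r$ have rate $\gamma_ir^{-\alpha}$, independently for different $i$.

\emph{Step 1: there is no cancellation.} Fix $i\le6n$. By the second condition in \eqref{eq.param}, with probability at least $1-2^{-i}$ no coordinate in $\mathcal J_i$ has two jumps of size greater than $\theta_i$. Let $R_j$ be the part of $X^n_j$ which is driven by the jumps of size at most $\theta_i$. By symmetry, $R_j$ is an exponential convolution of a square-integrable martingale. As $\phi^n\le1$, integration by parts and Doob's inequality give
\[
E\sum_{j\in\mathcal J_i}\sup_{t\le1}|R_j(t)|^2\le C\gamma_i\theta_i^{2-\alpha}.
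\]
By the first condition in \eqref{eq.param}, the following therefore holds with probability at least $1-C2^{-i}$: for every $i$-jump of size $v>\theta_i$ at a time $s$,
\begin{equation}\label{eq.lower}
\|X^n(t-)\|\ge e^{-1}\phi^n(s)\,v-\exp(-2^i)\qquad\text{for all }t\in(s,s+2^{-i}]\cap[0,1].
\end{equation}

\emph{Step 2: amplifying pairs of jumps are frequent.} For large $l\in\N$ put $i(l):=\lceil2\log_2l\rceil$ and $h_l:=2^{-i(l)}\in(l^{-2}/2,l^{-2}]$. An \emph{$l$-pair} consists of
\begin{itemize}
\item an $i(l)$-jump at a time $s_1$, of size $v_1\in(e^{-l/2},1]$, and
\item an $i$-jump with $3l\le i\le6l$ at a time $s_2\in[s_1-2^{-i},s_1)$, of size $v_2>e^4/v_1$.
\end{itemize}
Consider an interval of length $2\cdot2^{-3l}$. In its right half, the sizes of jumps of the first kind form a Poisson process with intensity $2^{-3l}\gamma_{i(l)}\alpha v^{-1-\alpha}\ud v$ on $(e^{-l/2},1]$. The total intensity is at most $1$ for large $l$. Given a single such jump of size $v$, the number of its partners is Poisson distributed with mean
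\[
\sum_{i=3l}^{6l}2^{-i}\gamma_i\,(e^{-4}v)^\alpha\asymp l^{1-\beta}v^\alpha ,
\]
and all partners lie in the interval. So the interval contains an $l$-pair with probability at least
\[
C^{-1}2^{-3l}\gamma_{i(l)}\,l^{1-\beta}\int_{e^{-l/2}}^1\frac{\mathrm dv}{v}\ge C^{-1}2^{-3l}\gamma_{i(l)}\,l^{2-\beta}.
\]
Disjoint intervals are independent and $h_l\gamma_{i(l)}=i(l)^{-\beta}$. Hence the probability that some open dyadic interval of length $h_l/2$ in $[0,1]$ contains no $l$-pair is at most
\[
4l^2\exp\big(-C^{-1}l^{2-\beta}(\log l)^{-\beta}\big).
\]
This is summable in $l$, because $\beta<2$.

\emph{Step 3: a lower bound.} Put $t_l:=\sum_{l'\ge l}h_{l'}$. By Steps 1 and 2 there is an $l_0\ge8$ with $t_{l_0}\le1/2$ such that, for each $n>l_0$, the following event has probability at least $1/2$: the estimate \eqref{eq.lower} holds for all $i(l_0)\le i\le6n$, and for all $l\ge l_0$ every open dyadic interval of length $h_l/2$ contains an $l$-pair. We show by downward induction that, on this event,
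\[
\phi^n\ge e^{-l}\quad\text{on }[t_l,1]\qquad\text{for }l_0\le l\le n .
\]
This is clear for $l=n$. Suppose that it holds for $l+1$, and let $t\in[t_l,1]$. There is an $l$-pair with $t_{l+1}\le t-h_l<s_2<s_1<t$. For both of its jumps, the size exceeds $\theta_i$ and the error in \eqref{eq.lower} is at most $e^{-l^2}$. Applying \eqref{eq.lower} twice, we obtain $\phi^n(s_1)\ge1\wedge(e^{2-l}/v_1-e^{-l^2})$ and then
\[
\|X^n(t-)\|\ge\big(e^{-l/2-1}\wedge e^{1-l}\big)-2e^{-l^2}\ge e^{-l}.
\]
This completes the induction. The last display with $l=l_0$ shows that
\begin{equation}\label{eq.nonzero}
P\Big(\int_0^1\big(\|X^n(t)\|\wedge1\big)\ud t\ge\tfrac12e^{-l_0}\Big)\ge\frac12\qquad\text{for all }n>l_0 .
\end{equation}

\emph{Step 4: passage to the limit.} As $\phi^n\le1$, each sequence $(X^n_j)_n$ is tight in the Skorokhod space $D[0,1]$ by Aldous' criterion. Since $\sum_j\sigma_j^\alpha/\lambda_j=\sum_ii^{-\beta}<\infty$, inequality \eqref{eq.basic} shows that $\sum_{j>j_0}X^n_j(t)^2\to0$ in probability as $j_0\to\infty$, uniformly in $n$ and $t$. Hence $(X^n)$ is tight in the Polish space $L^0([0,1];V)$ with the topology of convergence in measure. By Skorokhod's theorem, along a subsequence and on a new probability space, we have copies $(X^n,\ell^n)$ converging almost surely to some $(X,\ell)$ in $L^0([0,1];V)\times D[0,1]^{\N}$.

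The increments of $\ell^n$ after time $t$ are independent of the restriction of $(X^n,\ell^n)$ to $[0,t]$, and this property passes to the limit. So $\ell$ defines, by \eqref{eq.series}, a copy $L$ of the noise with respect to the usual augmentation of the filtration generated by $(X,\ell)$. We can take $X$ predictable. Moreover, $\phi^n\to\phi:=\|X\|\wedge1$ in $L^1(\mathrm dt\otimes P)$.

Let $\Pi_r$ replace a function on each dyadic interval of length $2^{-r}$ by its mean over the preceding interval, and by zero on the first. For fixed $r$, $j$ and $t$, integration by parts shows that
\[
\int_0^te^{-\lambda_j(t-s)}\Pi_r\phi^n(s)\ud\ell^n_j(s)\to\int_0^te^{-\lambda_j(t-s)}\Pi_r\phi(s)\ud\ell_j(s)\qquad\text{a.s.}
\]
We also have $\lim_r\limsup_nE\int|\phi^n-\Pi_r\phi^n|^\alpha\ud s=0$ and $\lim_rE\int|\phi-\Pi_r\phi|^\alpha\ud s=0$. By \eqref{eq.basic}, the convergence in the last display thus holds in probability without $\Pi_r$. Consequently,
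\[
X(t)=\int_0^tT(t-s)\phi(s)\ud L(s)\qquad\mathrm dt\otimes P\text{-a.e.}
\]
The right-hand side exists for every $t$, since $\phi\le1$, and it is a mild solution of \eqref{eq.bounded}. By \eqref{eq.nonzero} and the portmanteau theorem, it is not a modification of $0$.
\end{proof}

\end{document}
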